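\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\matR}{\mathbb{R}}
\newcommand{\matQ}{\mathbb{Q}}
\newcommand{\matZ}{\mathbb{Z}}
\newcommand{\matH}{\mathbb{H}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\PO}{\mathrm{PO}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\diag}{\mathrm{diag}}

\title{A small cusped hyperbolic 4-manifold from a periodic polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{57M50}

\begin{document}

\begin{abstract}
We give a short proof that an orientable, cusped, arithmetic hyperbolic 4-manifold of Euler characteristic 2 exists outside the four commensurability classes listed by Riolo. Its fundamental group is the preimage of a group of order 5 under an explicit homomorphism from a lattice onto $\Sym_5 \times (\matZ/2\matZ)^2$.
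\end{abstract}

\maketitle

\section*{Introduction}

A complete finite-volume hyperbolic 4-manifold has volume $4\pi^2\chi/3$, where $\chi$ is its Euler characteristic. Few commensurability classes are known to contain a manifold with small $\chi$. In the cusped case, Riolo \cite{R} collected the following ones from the literature:
\begin{enumerate}
\item \label{it:1} the class of $\matH^4/\PO(4,1;\matZ)$ and of the ideal 24-cell, where $\chi=1$ occurs \cite{RT};
\item \label{it:2} the class of the ideal rectified simplex, where $\chi=1$ occurs too \cite{RS};
\item \label{it:3} the class of a Kerckhoff--Storm polytope with 24 facets, which contains non-orientable manifolds with $\chi=2$ \cite{MR,RS};
\item \label{it:4} the class of the hybrids with $\chi=3$ and $\chi=5$ built in \cite{RS}.
\end{enumerate}
The first three are arithmetic and the last is not. This note gives a new proof of the main theorem of \cite{R}:

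\begin{thm*}
Some orientable, cusped, arithmetic hyperbolic $4$-manifold $M$ has $\chi(M)=2$ and lies outside the classes \eqref{it:1}--\eqref{it:4}.
\end{thm*}

Being cusped, $M$ is not commensurable with any closed manifold either.

The argument in \cite{R} starts from a polytope with 22 facets studied in \cite{KS,MR}, glues five copies of it into a manifold with corners, and then pairs the remaining facets. Here nothing is glued. A triangular prism and a periodic chain of balls define a lattice $\Gamma$ of Euler characteristic $1/48$. We map $\Gamma$ onto a group of order $480$ and pull back a subgroup of order 5. The result is torsion-free of index $96$, so it has $\chi=2$. All the properties of $\Gamma$ are checked by hand, from the general theory of reflection groups and quadratic forms.

Our manifold belongs to the class of the form
$$q=-x_0^2+x_1^2+x_2^2+x_3^2+11x_4^2,$$
which is not the class used in \cite{R}. The change also avoids a difficulty with the last gluing of that paper (Remark \ref{rem:corner}).

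Several ideas are borrowed. The use of $\Sym_5$ for the non-right angles and of two colours for the other facets comes from \cite{R}, and one period of our polytope resembles the Kerckhoff--Storm Coxeter polytope used there (Remark \ref{rem:KS}). Finding manifolds through finite quotients of reflection groups is a classical method \cite{D,EM,L}. Lattices like $\Gamma$, built from a periodic polytope with infinitely many facets, are called quasi-reflective; see \cite{BM} and the work of Ruzmanov cited there.

\subsection*{Structure of the paper}
Section \ref{sec:polytope} describes the polytope and the lattice $\Gamma$. Section \ref{sec:construction} produces the manifold.

\section{The polytope} \label{sec:polytope}

We define a Coxeter polytope $P$ and the group $\Gamma$ in Section \ref{sec:P}. The volume and the commensurability class of $\matH^4/\Gamma$ are found in Propositions \ref{prop:chi} and \ref{prop:class}.

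We use the following standard facts, valid for Coxeter polytopes with a locally finite family of facets; see \cite[Chapter 5]{VS} and \cite[Theorem 3.1]{V}. The reflections in the facets generate a discrete group $G$, with the Coxeter presentation given by the dihedral angles. Each orbit of $G$ meets the polytope exactly once. The stabiliser $G_x$ of a point $x$ of the polytope is generated by the reflections in the facets through $x$. Finally, $k$ facets have a common point if and only if their reflections generate a finite group, and then they intersect in a face of codimension $k$.

\subsection{The Coxeter polytope} \label{sec:P}

Let $E=\matR^2\times\matR$ with the Euclidean norm $|(y,z)|^2=|y|^2+22z^2$, and let $\matH^4$ be the upper half-space over $E$. Fix an equilateral triangle $\Delta\subset\matR^2$ of side $\sqrt2$, and hence of altitude $\sqrt{3/2}$. Its vertices are $e_0,e_1,e_2$, with indices modulo 3. We call $\{e_j\}\times\matR$ the \emph{$j$-th axis}. The \emph{wall} $W_j$ is the vertical hyperplane over the side of the prism $\Delta\times\matR$ opposite to this axis.

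For each $n\in\matZ$, consider four closed balls of $E$:
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
 & S_n & R_n & T_n & T'_n\\ \hline
\text{centre} & (e_n,\,n) & (e_{n+2},\,n+\frac12) & (e_n,\,n+\frac6{11}) & (e_{n+1},\,n+\frac5{11})\\
\text{squared radius} & 6 & \frac32 & \frac6{11} & \frac6{11}
\end{array}
$$
The hemispheres over them get the same names. There are three \emph{types}, $S$, $R$ and $T$, the last one including the $T'_n$. The sets $\{S_n,S_{n+1},R_n,T_n,T'_n\}$ are called \emph{clusters}. Let $P\subset\matH^4$ consist of the points that lie over the prism and are not strictly below any hemisphere.

The numbers in the table have a simple origin. Put $m=(e_0+e_1)/2$ and
$$p=\big(m,\tfrac12\big),\qquad a=\big(e_0-m,-\tfrac12\big),\qquad b=(e_2-m,\,0),\qquad c=\big(e_0-m,\tfrac1{22}\big).$$
Since $|e_0-m|^2=\frac12$, the vectors $a,b,c$ are pairwise orthogonal, with squared norms $6,\frac32,\frac6{11}$. Thus
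\begin{equation} \label{eq:cluster}
S_0,\ S_1,\ R_0,\ T_0,\ T'_0\quad\text{have centres}\quad p+a,\ p-a,\ p+b,\ p+c,\ p-c,
\end{equation}
and their five boundary spheres pass through $p$.

\begin{lemma} \label{lem:angles}
The set $P$ is a Coxeter polytope, with the following angles.
\begin{itemize}
\item[(i)] Any two walls meet at angle $\pi/3$.
\item[(ii)] A hemisphere centred on the $j$-th axis is orthogonal to $W_i$ for $i\ne j$. It meets $W_j$ at angle $\pi/3$ if it has type $S$, and is disjoint from $W_j$ otherwise.
\item[(iii)] Two distinct hemispheres meet if and only if they have different types and lie in a common cluster. In that case they are orthogonal.
\end{itemize}
\end{lemma}

\begin{proof}
Item (i) is clear. The $j$-th axis lies on two sides of the prism, and is at distance $\sqrt{3/2}$ from the third. The ratio of this distance to the radius is $1/2$, $1$, $\sqrt{11}/2$ for the types $S$, $R$, $T$. This gives (ii).

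On a ball of radius $\varrho$, the coordinate $z$ differs from its central value by at most $\varrho/\sqrt{22}$. So $S_n$ lies in $\{n-1<z<n+1\}$, while $R_n$, $T_n$ and $T'_n$ lie in $\{n<z<n+1\}$. Hence any family of pairwise intersecting balls is contained in a cluster. All clusters are congruent. By \eqref{eq:cluster}, two balls of a cluster are externally tangent if they have the same type, and orthogonal if not.
\end{proof}

Let $G$ be the reflection group of $P$. We use one symbol for a hyperplane, its facet and its reflection. The three walls have no common point, so Lemma \ref{lem:angles} describes the faces as follows.

\begin{lemma} \label{lem:faces}
A set of facets has a common point if and only if its members meet pairwise and at most two of them are walls. The group it generates is then the direct product of:
\begin{itemize}
\item at most one group of order $2$ for each of the types $R$ and $T$;
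\item a group generated by a subset of some triple $\{W_i,W_j,S_n\}$.
\end{itemize}
Such a triple is a standard Coxeter generating set of $\Sym_4$ if $n\equiv i$ or $j$ modulo $3$, and of $\Sym_3\times\Sym_2$ otherwise. \qed
\end{lemma}

Let $D$ be the infinite dihedral group of the \emph{shifts} $z\mapsto z+k$ and the \emph{flips} $z\mapsto k-z$, where $k\in\matZ$. Each $d\in D$ induces a permutation $\bar d$ of $\matZ/3\matZ$. We let $d$ act on $E$, and so on $\matH^4$, as the isometry with
$$(e_j,z)\longmapsto\big(e_{\bar d(j)},d(z)\big).$$
Shifts act on $E$ as screw motions and flips as half-turns, so $D$ preserves the orientation.

The group $D$ is generated by $\sigma(z)=z+1$ and $\beta(z)=1-z$. The shift $\sigma$ raises the index of every facet by one, and $\beta$ acts by
\begin{equation} \label{eq:flip}
W_j\leftrightarrow W_{1-j},\qquad S_n\leftrightarrow S_{1-n},\qquad R_n\leftrightarrow R_{-n},\qquad T_n\leftrightarrow T'_{-n}.
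\end{equation}
Therefore $D$ preserves $P$, and we obtain a discrete group of isometries
$$\Gamma=G\rtimes D.$$

\subsection{The volume}

The subgroup $\Gamma_0=G\rtimes\langle\sigma\rangle$ has index 2 in $\Gamma$. It has the finite-sided, non-compact fundamental domain $P_0=P\cap\{0\le z\le1\}$.

\begin{lemma} \label{lem:finite}
The polytope $P_0$ has finite volume, so $\Gamma$ is a non-cocompact lattice.
\end{lemma}

\begin{proof}
We show that the five balls \eqref{eq:cluster} cover $\Delta\times[0,1]$. Since $2+22(\frac3{11})^2<6$, the ball $S_0$ contains $\Delta\times[0,\frac3{11}]$ and $S_1$ contains $\Delta\times[\frac8{11},1]$.

For the middle part we use an observation of Elekes \cite{E}: the five balls cover the convex hull $\Pi$ of the points $p+2v$, where $v\in\{\pm a,b,\pm c\}$. Indeed, if $p+w$ is outside all of them, then $2v\cdot w<w\cdot w$ for each $v$, so $w$ is not a convex combination of the vectors $2v$.

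Now $\Pi$ contains the points $p+v\pm\frac12(c-a)$, and $\frac12(c-a)=(0,\frac3{11})$. For $v=c,-c,b$, the points $p+v$ lie one on each axis, with $\frac5{11}\le z\le\frac6{11}$. So $\Pi$ contains the segment $\frac3{11}\le z\le\frac8{11}$ of each axis, and by convexity it contains $\Delta\times[\frac3{11},\frac8{11}]$.

It follows that the ideal points of $P_0$ other than $\infty$ lie on five spheres. In particular, they form a set with empty interior in $\partial\matH^4$. In the Klein model, the Euclidean polyhedron defining $P_0$ must then lie in the closed unit ball, since otherwise its interior would meet the unit sphere. Hence $P_0$ is the convex hull of finitely many ordinary or ideal points.
\end{proof}

\begin{prop} \label{prop:chi}
We have $\chi^{\orb}(\matH^4/\Gamma)=1/48$.
\end{prop}

\begin{proof}
Let $N$ be a manifold covering $\matH^4/\Gamma_0$ with finite degree $k$. The open faces of the copies of $P$, including the 4-dimensional ones, divide $N$ into finitely many strata $Y$. Additivity of the compactly supported Euler characteristic gives $\chi(N)=\sum_Y(-1)^{\dim Y}\chi(Y)$.

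A face of $P$ contained in no hemisphere is invariant under $\sigma^3$. Its strata are quotients of an open cell by an infinite cyclic group, and have $\chi=0$. Any other face $F$ has finite stabiliser $G_F$ in $\Gamma_0$, and gives $k/|G_F|$ open cells. Thus $\chi^\orb(\matH^4/\Gamma_0)$ is the sum of $(-1)^{\dim F}/|G_F|$ over the latter faces, taken up to $\sigma$.

We group these faces by the set $J\neq\emptyset$ of hemispheres containing them, which generates a group of order $2^{|J|}$. Lemmas \ref{lem:angles} and \ref{lem:faces} tell us which walls can be added to $J$. The wall $W_j$ is excluded if $J$ has a member of type $R$ or $T$ on the $j$-th axis. Otherwise it multiplies the order by 3 if $J$ has a member of type $S$ on that axis, and by 2 if not. Two walls together multiply the order by 12 if one of them has factor 3, and by 6 if not.

So $J$ contributes $(-\frac12)^{|J|}\omega(J)$, with $\omega(J)$ as below. We write $R,T,T'$ for $R_0,T_0,T'_0$. The axes $0$, $1$, $2$ carry $\{S_0,T\}$, $\{S_1,T'\}$, $\{R\}$ respectively.
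$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|r}
J \text{ up to } \sigma & \omega(J) & \sum_J(-\frac12)^{|J|}\\ \hline
S_0 & 1-\frac12-\frac12-\frac13+\frac16+\frac1{12}+\frac1{12}=0 & -\frac12\\
R,\ T,\ T',\ S_0T,\ S_1T' & 1-\frac12-\frac12+\frac16=\frac16 & -1\\
S_0R,\ S_1R,\ S_0T',\ S_1T & 1-\frac12-\frac13+\frac1{12}=\frac14 & 1\\
RT,\ RT',\ S_0RT,\ S_1RT' & 1-\frac12=\frac12 & \frac14\\
S_1RT,\ S_0RT' & 1-\frac13=\frac23 & -\frac14
\end{array}
$$
The total is $-\frac16+\frac14+\frac18-\frac16=\frac1{24}$, and $[\Gamma:\Gamma_0]=2$.
\end{proof}

\subsection{The commensurability class}

If two arithmetic lattices defined by rational quadratic forms are commensurable, then the forms are equivalent over $\matQ$ up to a scalar \cite[Section 2.6]{GPS}. We will tell the forms apart at the prime 11.

\begin{prop} \label{prop:class}
The lattice $\Gamma$ is arithmetic and commensurable with $\PO(q;\matZ)$. It lies outside the classes \eqref{it:1}--\eqref{it:4}.
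\end{prop}

\begin{proof}
In the hyperboloid model, let $w_j,s_n,r,t$ be outward normal vectors to $W_j,S_n,R_0,T_0$. We scale $t$ to have squared norm 22, and the others to have squared norm 2. The Gram matrix of $w_0,w_1,w_2,s_0,s_1$ is
$$\left(\begin{array}{rrrrr}
2&-1&-1&-1&0\\
-1&2&-1&0&-1\\
-1&-1&2&0&0\\
-1&0&0&2&-2\\
0&-1&0&-2&2
\end{array}\right).$$
Its determinant is $-22$, so these vectors are a basis of an integral lattice $L$.

Recall that the unit normals of two hemispheres with radii $\varrho,\varrho'$ and centres at distance $\delta$ have product $(\varrho^2+\varrho'^2-\delta^2)/(2\varrho\varrho')$. For a hemisphere and a wall at distance $\delta$ from its centre, the product is $-\delta/\varrho$. Hence the products of $s_2$, $r$ and $t$ with the basis are $(0,0,-1,-13,-2)$, $(0,0,-2,0,0)$ and $(-11,0,0,0,0)$, which means that
$$s_2=7w_0+8w_1+7w_2-s_0+2s_1,\qquad r=s_0+s_1-w_2,\qquad t=2w_1-2w_0+5s_0+6s_1.$$
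So $\sigma$ and $\beta$ preserve $L$, and so do the reflections in $w_0$, $s_0$ and $r$. The reflection $v\mapsto v-\frac1{11}\langle v,t\rangle t$ preserves $L$ as well, since $\langle L,t\rangle=11\matZ$. These six elements generate $\Gamma$. By Lemma \ref{lem:finite}, $\Gamma$ has finite index in the discrete group $\PO(L)$, and is therefore arithmetic.

The vectors $s_0,r,t$ are pairwise orthogonal. Their orthogonal complement in $L\otimes\matQ$ contains the isotropic vector $s_0+s_1$, so its form is equivalent to $\diag(-2,2)$. Thus the form of $L\otimes\matQ$ is equivalent to $\diag(-2,2,2,2,22)=2q$.

Consider the Hasse invariant $\prod_{i<j}(a_i,a_j)_{11}$ of a form $\diag(a_0,\ldots,a_4)$. Scaling the form by $\lambda$ multiplies it by $(\lambda,\lambda)_{11}^{10}\,(\lambda,a_0\cdots a_4)_{11}^4=1$, so it is a commensurability invariant. For $q$ it equals $(-1,11)_{11}=-1$, because $-1$ is not a square modulo 11. It equals $+1$ for every integral form of determinant prime to 11, and the classes \eqref{it:1}--\eqref{it:3} are defined by such forms:
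\begin{enumerate}
\item the form $\diag(-1,1,1,1,1)$;
\item the Gram matrix of the five octahedral facets of the rectified simplex, which meet pairwise at angle $\pi/3$ \cite[Section 2.1]{RS}: it has $2$ on the diagonal, $-1$ elsewhere, and determinant $-2\cdot3^4$;
\item the form $\diag(-2,1,1,1,15)$, since the normal vectors in \cite[Table 1]{RS} lie in $\sqrt2\,\matQ\times\matQ^3\times\sqrt{15}\,\matQ$ up to scale.
\end{enumerate}
Class \eqref{it:4} is excluded because it is not arithmetic.
\end{proof}

\section{The construction} \label{sec:construction}

It remains to find in $\Gamma$ a torsion-free, orientation-preserving subgroup of index 96. We define a finite quotient in Section \ref{sec:quotient} and take the subgroup in Section \ref{sec:M}. Section \ref{sec:KS} compares the construction with that of \cite{R}.

\subsection{The finite quotient} \label{sec:quotient}

Let $\Sym_5$ permute $\{0,\ldots,4\}$, and identify $\matZ/3\matZ$ with $\{0,1,2\}$. Write $\bar n$ for the residue of $n$, and let $\xi,\eta$ generate $(\matZ/2\matZ)^2$. We set
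$$\varphi(W_j)=(j\;3),\qquad \varphi(S_n)=(\bar n\;4),\qquad \varphi(R_n)=\xi,\qquad \varphi(T_n)=\varphi(T'_n)=\eta,$$
$$\varphi(d)=\bar d\ \text{ for a shift } d,\qquad \varphi(d)=\bar d\,\eta\ \text{ for a flip } d.$$

\begin{lemma} \label{lem:phi}
These formulas define a surjective homomorphism $\varphi\colon\Gamma\to\Sym_5\times(\matZ/2\matZ)^2$, which is injective on $G_x$ for every $x\in P$.
\end{lemma}

\begin{proof}
The pairs of facets at angle $\pi/3$ are $\{W_i,W_j\}$ and $\{W_{\bar n},S_n\}$, and they go to transpositions with exactly one common symbol. Orthogonal pairs go to commuting involutions. So $\varphi$ is a homomorphism on $G$, and clearly also on $D$. An element $d\in D$ preserves the types and sends $W_j$ to $W_{\bar d(j)}$ and $S_n$ to $S_{d(n)}$. This agrees with conjugation by $\varphi(d)$, so $\varphi$ extends to $G\rtimes D$. It is onto because $(0\,3)$, $(1\,3)$, $(2\,3)$, $(0\,4)$ generate $\Sym_5$.

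A triple $\{W_i,W_j,S_n\}$ goes to $(i\,3),(j\,3),(\bar n\,4)$. These are standard generators of a copy of $\Sym_4$ if $\bar n\in\{i,j\}$, and of $\Sym_3\times\Sym_2$ otherwise. The other factors in Lemma \ref{lem:faces} go to $\langle\xi\rangle$ and $\langle\eta\rangle$. Hence $\varphi$ is injective on $G_x$.
\end{proof}

\subsection{The manifold} \label{sec:M}

Let $Z<\Sym_5$ be generated by a 5-cycle, and put
$$\Lambda=\varphi^{-1}(Z\times\{1\}),\qquad M=\matH^4/\Lambda.$$

\begin{prop} \label{prop:M}
The quotient $M$ is an orientable hyperbolic $4$-manifold, and $\chi(M)=2$.
\end{prop}

\begin{proof}
Suppose that an element of $\Lambda$ fixes a point of $\matH^4$. A conjugate $\gamma\in\Gamma$ of it fixes a point $x\in P$, and $\varphi(\gamma)^5=1$. Write $\gamma=gd$ with $g\in G$ and $d\in D$. The points $x$ and $d(x)$ of $P$ lie in the same $G$-orbit, so $d(x)=x$ and $g\in G_x$. Non-trivial shifts have no fixed points, so $d$ is a flip or the identity.

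Suppose that $d$ is a flip. By \eqref{eq:flip} and Lemma \ref{lem:angles}(iii), it sends each hemisphere of type $T$ to a disjoint one. So $x$ lies on none of them, and $\varphi(g)\in\Sym_5\times\langle\xi\rangle$. Then $\varphi(\gamma)$ has non-trivial $\eta$-coordinate, which contradicts $\varphi(\gamma)^5=1$.

Therefore $\gamma\in G_x$, and $\gamma^5=1$ by Lemma \ref{lem:phi}. The order of $G_x$ is prime to 5 by Lemma \ref{lem:faces}, so $\gamma=1$. Thus $\Lambda$ acts freely, and $M$ is a manifold.

Extend the sign of $\Sym_5$ to a character $\varepsilon$ with $\varepsilon(\xi)=\varepsilon(\eta)=-1$. Then $\varepsilon\circ\varphi$ equals $-1$ on the generating reflections. It equals $+1$ on $D$, because $\bar d$ is odd exactly when $d$ is a flip. So $\varepsilon\circ\varphi$ is the orientation character of $\Gamma$. It is trivial on $\Lambda$ since 5-cycles are even, and $M$ is orientable.

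Finally, $[\Gamma:\Lambda]=480/5=96$, and Proposition \ref{prop:chi} gives $\chi(M)=96/48=2$.
\end{proof}

By Lemma \ref{lem:finite} and Proposition \ref{prop:class}, the manifold $M$ has finite volume, is cusped and arithmetic, and lies outside the classes \eqref{it:1}--\eqref{it:4}. This proves the Theorem.

\subsection{The Kerckhoff--Storm polytope} \label{sec:KS}

The two remarks below play no part in the proof.

\begin{rem} \label{rem:KS}
Take the Coxeter diagram of the three walls and the cluster \eqref{eq:cluster}, ignoring the distances between ultraparallel facets. Erasing the edge $W_0W_1$ gives the diagram of the polytope $Q$ of \cite{KS} used in \cite{R}. The form of $Q$ is $\diag(-2,1,1,1,7)$, so the prime 11 also shows that $M$ is not commensurable with $Q$.
\end{rem}

\begin{rem} \label{rem:corner}
Here all notation is that of the arXiv version of \cite{R}. The manifold with corners $X$ is closed up there by two commuting involutions $h$ and $c$. For the quotient to be a manifold, their product $hc=r_{12}r_{34}$ must also have no fixed point on the corners.

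This condition appears to fail. The reflection $r_{12}$ fixes pointwise the facet $E_2$ of the copy $P_1$, which is shared with $P_2$. The involution $r_{34}$ preserves the edge $E_2\cap H'_2\cap C_{12}$ of that facet, so it fixes one of its points, and this edge lies in a corner. We make no claim on whether the class of $Q$ contains a manifold with $\chi=2$.
\end{rem}

\end{document}
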